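\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grotimes}{\mathbin{\hat\otimes}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

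\title{A short construction of the unitary free fermion Segal CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tener's theorem that the free fermion is a unitary conformal field theory in the sense of Segal.
We represent the canonical anticommutation relations on the Banach space of trace class maps.
The operator of a surface then comes from a norm convergent exponential, and one cyclicity argument gives both non-degeneracy and sewing.
The required properties of Hardy spaces are read off from the invertibility of $\dbar$ on the double of the surface, with no use of the Cauchy transform.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Segal's axioms \cite{Se04} ask a conformal field theory to attach a Hilbert space to the circle and a line of trace class operators to each Riemann surface with parametrized boundary, compatibly with sewing.
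The basic unitary chiral example is the free fermion of \cite[\S8]{Se04}.

Parts of the analysis of this example go back to \cite{PS86}, its anomaly was studied by Kriz \cite{Kr03}, and a complete construction was given by Tener \cite{Te17}.
Free fermions in higher dimensions are treated in \cite{MS01,LR20,Lu24}, where the emphasis is on determinant lines, Clifford modules and Lagrangian correspondences.
The purpose of this article is to give a much shorter proof of the main theorem of \cite{Te17}, which we now recall.

Let $\cR$ be the class of compact spin Riemann surfaces with parametrized boundary and no closed components.
The boundary $\Gamma$ of $X\in\cR$ has an incoming part $\Gamma^0$ and an outgoing part $\Gamma^1$, and the boundary values of holomorphic spinors span a Hardy space $H^2(X)$.
Let $\F$ be the fermionic Fock space of the circle.
Then $E(X)$ is the space of trace class maps $\bigotimes_{\pi_0(\Gamma^0)}\F\to\bigotimes_{\pi_0(\Gamma^1)}\F$ which obey the commutation relations prescribed by $H^2(X)$.
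Full definitions are in Sections \ref{secBackground}, \ref{secHardy} and \ref{secDefinition}.

\begin{thmalpha}[{\cite[Thm.~4.5]{Te17}}]\label{thmMain}
The following hold for all $X,Y\in\cR$.
\begin{enumerate}
\item (Existence) $E(X)$ is a line, spanned by a homogeneous trace class operator.
\item (Non-degeneracy) Let $0\ne T\in E(X)$. If each component of $X$ meets $\Gamma^1$, then $T$ is injective. If each component of $X$ meets $\Gamma^0$, then $T$ has dense image.
\item (Monoidal) $E(X\sqcup Y)=E(X)\grotimes E(Y)$.
\item (Sewing) Suppose that sewing an incoming circle of $X$ to an outgoing one yields $\hat X\in\cR$. Then the partial supertrace maps $E(X)$ isomorphically onto $E(\hat X)$.
\item (Reparametrization) For a family $\varphi=(\varphi_j)$ of orientation preserving spin diffeomorphisms,
$$
E(\varphi\cdot X)=\Big(\bigotimes_{j\in\pi_0(\Gamma^1)}U_{\varphi_j}\Big)E(X)\Big(\bigotimes_{j\in\pi_0(\Gamma^0)}U_{\varphi_j}^*\Big).
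$$
\item (Unitarity) $E(\overline X)=E(X)^*$.
\end{enumerate}
\end{thmalpha}

The proof in \cite{Te17} builds a Cauchy transform from the theorems of Gunning--Narasimhan and Scheinberg and proves Plemelj and Kerzman--Stein formulas for it.
It also uses the triviality of bundles on open surfaces, Bishop's approximation theorem, a trace norm estimate for the Shale--Stinespring vacuum vector, and a Kaplansky density argument.
We replace these steps with two arguments.

First, we let the anticommutation relations act on the Banach space of trace class maps.
A generator of $E(X)$ is obtained from a rank one operator by invertible transformations of this space, so it is automatically trace class, unique up to scale, and cyclic (Lemma \ref{lemExistence}).
Cyclicity gives both non-degeneracy and the non-vanishing of the partial supertrace (Lemma \ref{lemNonvanishing}).

Second, $\dbar$ is invertible on a suitable double of $X$.
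Solving the $\dbar$-equation and restricting to $\Gamma$ defines one bounded operator, from which each property of $H^2(X)$ that we need follows in a few lines (Section \ref{secDouble}).
Besides the standard constructions which are needed to state Theorem \ref{thmMain}, the only substantial input is textbook elliptic theory on \emph{closed} Riemann surfaces.

Several ingredients have a long history.
Doubling is the classical approach to the Szeg\H{o} kernel \cite{HS66}, \cite[Ch.~VI]{Fa73} (see also \cite{BP16}), and our double is a case of the invertible double of \cite[Ch.~9]{BW93}.
The facts about $H^2(X)$ in Theorem \ref{thmHardy} are known.
They are in \cite{Te17}, and they also follow from the pseudodifferential theory of the Calder\'on projection \cite{BW93,Sc95,Gr99}, which we do not use.
Exponentials of quadratic expressions with trace class coefficients go back to \cite{AW64}, and the operator $v$ in Lemma \ref{lemExistence} is from \cite[\S I.4.6]{Ka66}.
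The definitions, the formal computations behind properties (3)--(6), and the idea of deducing injectivity from a density statement are Tener's.
Our contribution is the Banach space argument, together with the direct route from the double to the three facts which that argument requires.
We do not revisit the application to vertex operators in \cite[\S5]{Te17}.

\section{Background}\label{secBackground}

\subsection{Fermionic Fock space}

Inner products are linear in the first variable, and $\B_1(\cdot,\cdot)$ denotes the Banach space of trace class maps.
We write $d$ for the grading involution of a super Hilbert space and $\abs T$ for the parity of a homogeneous operator.
Formulas involving parities are extended linearly, so that $(-1)^{\abs T}T=dTd$.
The graded tensor product is $S\grotimes T=Sd^{\abs T}\otimes T$, and tensor factors are reordered using the Koszul sign rule.

The supertrace $\tr^s(T)=\tr(Td)$ satisfies
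\begin{equation}\label{eqSupercyclic}
\tr^s\big(xT-(-1)^{\abs T}Tx\big)=0\qquad\text{for $x$ bounded and odd.}
\end{equation}
The partial supertrace over the last tensor factor is the trace norm continuous linear map determined by $S\grotimes T\mapsto\tr^s(T)S$.

For a projection $p$ on a Hilbert space $H$, the Fock space $\F_{H,p}=\Lambda(\overline{pH}\oplus(1-p)H)$ carries odd operators $a(f)$, linear in $f\in H$, with $\norm{a(f)}=\norm f$ and
$$
\{a(f),a(g)\}=0,\qquad\{a(f),a(g)^*\}=\ip{f,g}.
$$
The vacuum vector $\Omega$ is even and cyclic for the $a(f)$ and $a(f)^*$.
It spans the joint kernel of the $a(f)$ with $f\in pH$ and the $a(g)^*$ with $g\perp pH$.
The Fock space of a direct sum is the tensor product of the Fock spaces, with $a(f\oplus f')=a(f)\grotimes1+1\grotimes a(f')$.

From now on $H=L^2(S^1,d\theta/2\pi)$, the range of $p$ is the closed span of $\{z^n:n\ge0\}$, and $\F=\F_{H,p}$.

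\subsection{Spin structures}

A spin structure on a Riemann surface $\Sigma$ is a holomorphic line bundle $L$ with an isomorphism $\Phi:L\otimes L\to K_\Sigma$.
We write $FG$ for the $1$-form $\Phi(F\otimes G)$.
Holomorphic sections are understood to be smooth up to the boundary.

On each boundary circle, $L$ restricts to a spin structure on that circle, meaning a square root of its complexified cotangent bundle.
Up to isomorphism there are two of these.
They are the trivial bundle over $S^1$ with the product
$$
f\otimes g\mapsto fg\,z^\nu d\theta,\qquad\nu=1\ \text{(Neveu--Schwarz)}\quad\text{or}\quad\nu=0\ \text{(Ramond)}.
$$

An orientation preserving automorphism $\varphi$ of one of these standard spin circles acts on sections by a unitary $u_\varphi$ of $H$.
There is an even unitary $U_\varphi$ of $\F$, unique up to phase, such that
\begin{equation}\label{eqImplement}
U_\varphi a(f)U_\varphi^*=a(u_\varphi f).
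\end{equation}
This is the usual projective representation of spin diffeomorphisms (see \cite[\S5]{Se81}, \cite{PS86} and \cite[\S3]{Wa98}), and it is the one appearing in Theorem \ref{thmMain}.

\section{Spin Riemann surfaces and their Hardy spaces}\label{secHardy}

\subsection{Notation and definitions}

An element of $\cR$ is a quadruple $X=(\Sigma,L,\Phi,\beta)$.
Here $(\Sigma,L,\Phi)$ is a compact spin Riemann surface with boundary $\Gamma$ and no closed components.
For each $j\in\pi_0(\Gamma)$, the map $\beta_j$ is a smooth isomorphism from a standard spin circle, of type $\nu_j$, onto $L|_j$.
If $\beta_j$ preserves orientation we call $j$ outgoing and put $\epsilon_j=1$.
Otherwise $j$ is incoming and $\epsilon_j=-1$.

Set
$$
H_\Gamma=\bigoplus_{j\in\pi_0(\Gamma)}H=H^1_\Gamma\oplus H^0_\Gamma,\qquad
p_\Gamma=\bigoplus_{j\in\pi_0(\Gamma^1)}p\ \oplus\bigoplus_{j\in\pi_0(\Gamma^0)}(1-p),
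$$
where $H^i_\Gamma$ is the sum over $\pi_0(\Gamma^i)$.
We write $f=(f_j)=(f^1,f^0)$ for elements of $H_\Gamma$.
The \emph{Hardy space} $H^2(X)\subset H_\Gamma$ is the closure of the set of boundary values $\beta^*F$ of holomorphic sections $F$ of $L$.

Define a unitary involution $M$ and an antiunitary involution $J$ of $H_\Gamma$ by
$$
(Mf)_j=\epsilon_jf_j,\qquad(Jf)_j=\epsilon_j\overline{z^{\nu_j}f_j}.
$$
If $F$ and $G$ are holomorphic sections, then $FG$ is closed, and Stokes' theorem gives $2\pi\ip{\beta^*F,J\beta^*G}=\int_\Gamma FG=0$.
Hence
\begin{equation}\label{eqIsotropic}
H^2(X)\perp JH^2(X).
\end{equation}

\subsection{Operations on spin Riemann surfaces}

\emph{Disjoint union.}
Clearly $H^2(X\sqcup Y)=H^2(X)\oplus H^2(Y)$.

\emph{Reparametrization.}
The surface $\varphi\cdot X$ has parametrizations $\beta_j\circ\varphi_j^{-1}$.
Thus $H^2(\varphi\cdot X)=uH^2(X)$, where $u=\bigoplus_ju_{\varphi_j}$.

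\emph{Conjugation.}
To form $\overline X$ we conjugate the complex structures of $\Sigma$ and $L$, and we use the parametrizations given by $\overline\beta_j^{\,*}F=\overline{z^{\nu_j}\beta_j^*F}$.
This exchanges $\Gamma^0$ and $\Gamma^1$ and does not change which sections are holomorphic.
Thus
\begin{equation}\label{eqConjugate}
H^2(\overline X)=MJH^2(X).
\end{equation}

\emph{Sewing.}
An incoming circle $j^0$ and an outgoing circle $j^1$ of the same type may be identified by $\beta_{j^1}\circ\beta_{j^0}^{-1}$.
Conformal welding makes the result a spin Riemann surface $\hat X$ (see \cite{SM06}, and \cite[\S3]{At71} for the holomorphic structure on the bundle).
The quotient map is smooth, and it is holomorphic in the interior.
So a holomorphic section on $\hat X$ pulls back to a holomorphic section on $X$ whose boundary values satisfy $f_{j^0}=f_{j^1}$.

\subsection{Properties of the Hardy space}

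We call $X$ \emph{collared} if each $j$ has a neighborhood carrying a holomorphic coordinate $z$ and a holomorphic section $s$ of $L$ such that $\beta_j^*(z^ns)=z^n$ for all $n\in\Z$.
The image of $z$ is required to be an annulus $\{r<\abs z\le1\}$ if $j$ is outgoing, and $\{1\le\abs z<1/r\}$ if $j$ is incoming.

\begin{Lemma}\label{lemCollar}
Every $X\in\cR$ has a collared reparametrization.
\end{Lemma}
\begin{proof}
A boundary circle of a Riemann surface has a neighborhood biholomorphic to a round annulus, so a coordinate $z$ with the required image exists.
The form $dz/iz$ has local square roots in $L$, unique up to sign, and multiplying the form by $z$ changes the sign of their monodromy.
So there is a section $s$ with $s^2=z^\nu dz/iz$ for $\nu=0$ or $\nu=1$.
The restriction of $(z,s)$ to $j$ is a spin parametrization with the same orientation as $\beta_j$.
It therefore has the form $\beta_j\circ\varphi_j^{-1}$.
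\end{proof}

The next theorem contains all of the complex analysis that we need.
It is proved in Section \ref{secDouble}, independently of Section \ref{secCFT}.

\begin{Theorem}\label{thmHardy}
Let $X\in\cR$, let $W=H^2(X)$, and let $q$ be the orthogonal projection onto $W$.
\begin{enumerate}
\item[(a)] $W^\perp=JW$.
\item[(b)] If $f\in W$ and $f_j=0$, then $f$ vanishes on every boundary circle of the component of $\Sigma$ containing $j$.
\item[(c)] If $X$ is collared, then $q-p_\Gamma$ is trace class.
\end{enumerate}
\end{Theorem}

\section{The free fermion Segal CFT}\label{secCFT}

\subsection{Definition of the theory}\label{secDefinition}

Let $\F^i_\Gamma=\bigotimes_{j\in\pi_0(\Gamma^i)}\F$ be the Fock space of $H^i_\Gamma$, and abbreviate $\B_1=\B_1(\F^0_\Gamma,\F^1_\Gamma)$.
For $f\in H_\Gamma$ define operators on the Banach space $\B_1$ by
$$
\psi(f)T=a(f^1)T-(-1)^{\abs T}Ta(f^0),\qquad
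\psi^*(f)T=a(f^1)^*T+(-1)^{\abs T}Ta(f^0)^*.
$$
Both reverse parity and have norm at most $2\norm f$.
The first is linear in $f$ and the second is antilinear.

For odd $x$, put $R_xT=(-1)^{\abs T}Tx$.
Then $R_x$ anticommutes with left multiplication by odd operators, and $R_xR_yT=-Tyx$.
It follows that
\begin{equation}\label{eqCAR}
\{\psi(f),\psi(g)\}=0=\{\psi^*(f),\psi^*(g)\},\qquad\{\psi(f),\psi^*(g)\}=\ip{f,g}.
\end{equation}

\begin{Definition}
For a closed subspace $W\subset H_\Gamma$, let
$$
E(W)=\{T\in\B_1:\ \psi(f)T=0\text{ for all }f\in W,\quad\psi^*(g)T=0\text{ for all }g\in W^\perp\}.
$$
For $X\in\cR$ put $E(X)=E(H^2(X))$.
\end{Definition}

These equations are precisely the commutation relations which define $E(X)$ in \cite[\S4.1]{Te17}.
We call $T\in\B_1$ \emph{cyclic} if the vectors $wT$ span a dense subspace of $\B_1$, where $w$ runs over all words in the operators $\psi(f)$ and $\psi^*(f)$.

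\subsection{Verification of properties}

We now prove Theorem \ref{thmMain}.

\subsubsection{Reparametrization}

Let $U^i=\bigotimes_{j\in\pi_0(\Gamma^i)}U_{\varphi_j}$ and $\Theta(T)=U^1T(U^0)^*$.
Since the $U_{\varphi_j}$ are even, $\Theta$ is a parity preserving isometry of $\B_1$ onto itself.
By \eqref{eqImplement} we have $\Theta\psi(f)=\psi(uf)\Theta$ and $\Theta\psi^*(f)=\psi^*(uf)\Theta$.
Hence $E(\varphi\cdot X)=\Theta E(X)$, which is property (5).
The same relations show that $\Theta$ preserves cyclicity.

\subsubsection{Unitarity}

Taking adjoints in the definitions gives
$$
(\psi(f)T)^*=(-1)^{\abs T}\psi^*(Mf)T^*,\qquad(\psi^*(g)T)^*=-(-1)^{\abs T}\psi(Mg)T^*,
$$
where $M$ is the involution attached to $X$, and $\psi,\psi^*$ on the right are attached to $\overline X$.
With $W=H^2(X)$, equation \eqref{eqConjugate} and Theorem \ref{thmHardy}(a) give $H^2(\overline X)=MW^\perp$, and so $H^2(\overline X)^\perp=MW$.
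Thus $T\in E(X)$ if and only if $T^*\in E(\overline X)$, which is property (6).

\subsubsection{Existence and uniqueness}

\begin{Lemma}\label{lemExistence}
Let $W\subset H_\Gamma$ be a closed subspace whose projection $q$ differs from $p_\Gamma$ by a trace class operator.
Then $E(W)$ is spanned by a single homogeneous cyclic element.
\end{Lemma}
\begin{proof}
Call $W$ \emph{good} if the conclusion holds for it.
Let $\mathcal A$ be the norm closed algebra of operators on $\B_1$ generated by the $\psi(f)$ and $\psi^*(f)$.
Suppose that $E(W')=cE(W)$, where $c$ is an invertible element of $\mathcal A$ which preserves or reverses parity.
Then $W'$ is good if and only if $W$ is.

\emph{Step 1: $P=p_\Gamma H_\Gamma$ is good.}
Take $f$ and $g$ in the definition of $E(P)$ to lie in just one of $H^1_\Gamma$ and $H^0_\Gamma$.
The equations then say that the images of $T$ and of $T^*$ lie in the vacuum lines.
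So $E(P)$ is spanned by the even operator $T_0=\ip{\,\cdot\,,\Omega}\Omega$.
Up to sign, the words $wT_0$ include all $\ip{\,\cdot\,,y\Omega}x\Omega$, where $x$ and $y$ are words in the $a(f)$ and $a(f)^*$.
These span a dense subspace of $\B_1$ because both vacuum vectors are cyclic.

\emph{Step 2: reduction to $\norm{q-p_\Gamma}<1$.}
Let $e\perp W$ be a unit vector and put $c=\psi(e)+\psi^*(e)$.
By \eqref{eqCAR}, we have $c^2=1$, conjugation by $c$ exchanges $\psi(e)$ and $\psi^*(e)$, and $c$ anticommutes with $\psi(f)$ and $\psi^*(f)$ for $f\perp e$.
Hence $E(W\oplus\C e)=cE(W)$.
So goodness is unaffected by adding or removing finitely many dimensions.

The operator $q-p_\Gamma$ is a compact self-adjoint contraction.
Its eigenspaces for $1$ and $-1$ are $W\cap P^\perp$ and $W^\perp\cap P$, which are therefore finite-dimensional.
Remove the first from $W$ and add the second.
This replaces the eigenvalues $\pm1$ by $0$ and leaves the others unchanged, so that now $\norm{q-p_\Gamma}<1$.

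\emph{Step 3: the case $\norm{q-p_\Gamma}<1$.}
Put
$$
v=qp_\Gamma+(1-q)(1-p_\Gamma)=1+(2q-1)(p_\Gamma-q).
$$
Then $v-1$ is trace class and $\norm{v-1}<1$, so the power series for $A=\log v$ converges in trace norm.
Since $v$ is invertible and $vp_\Gamma=qv$, we have $W=e^AP$, and hence $W^\perp=e^{-A^*}P^\perp$.

Write $A=\sum_k\lambda_k\ip{\,\cdot\,,y_k}x_k$ with unit vectors $x_k,y_k$ and summable $\lambda_k\ge0$.
The series
$$
Q=\sum_k\lambda_k\,\psi(x_k)\psi^*(y_k)
$$
converges in $\mathcal A$.
By \eqref{eqCAR}, $[Q,\psi(f)]=\psi(Af)$ and $[Q,\psi^*(g)]=-\psi^*(A^*g)$.
Exponentiating,
$$
e^Q\psi(f)e^{-Q}=\psi(e^Af),\qquad e^Q\psi^*(g)e^{-Q}=\psi^*(e^{-A^*}g).
$$
Therefore $E(W)=e^QE(P)$, and $W$ is good by Step 1.
\end{proof}

By Theorem \ref{thmHardy}(c), the lemma applies to $H^2(X)$ when $X$ is collared.
Using Lemma \ref{lemCollar} and the map $\Theta$, we conclude that \emph{for every $X\in\cR$ the space $E(X)$ is spanned by a homogeneous cyclic element}.
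This proves property (1).

\subsubsection{Monoidal property}

For homogeneous $S$ and $T$, the sign rule gives
\begin{equation}\label{eqLeibniz}
\psi(f\oplus f')(S\grotimes T)=(\psi(f)S)\grotimes T+(-1)^{\abs S}S\grotimes(\psi(f')T),
\end{equation}
and the same formula holds for $\psi^*$.
Hence $E(X)\grotimes E(Y)\subset E(X\sqcup Y)$.
Both sides are lines, so property (3) follows.

\subsubsection{Non-degeneracy}

The following lemma will be used here and again for sewing.

\begin{Lemma}\label{lemNonvanishing}
Let $W=H^2(X)$, and let $D\subset H_\Gamma$ be a subspace with $W\cap(JD)^\perp=0$.
Let $N\subsetneq\B_1$ be a closed subspace which is invariant under $\psi(f)$ and $\psi^*(Jf)$ for all $f\in D$.
Then $E(X)\cap N=0$.
\end{Lemma}
\begin{proof}
The hypothesis on $D$ says that $W^\perp+JD$ is dense in $H_\Gamma$.
Applying $J$ and Theorem \ref{thmHardy}(a), we see that $W+D$ is dense too.

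Let $T\in E(X)\cap N$.
We show by induction on length that $wT\in N$ for every word $w$.
Assume this for lengths at most $n$, and let $w$ have length $n$.
If $f\in D$, then $\psi(f)wT\in N$ by invariance.
If $f\in W$, we use \eqref{eqCAR} to move $\psi(f)$ to the right until it annihilates $T$.
What remains is a combination of shorter words applied to $T$, so again $\psi(f)wT\in N$.
By density and continuity, $\psi(f)wT\in N$ for all $f\in H_\Gamma$.
The same argument with $W^\perp+JD$ shows that $\psi^*(g)wT\in N$ for all $g\in H_\Gamma$, completing the induction.

Since $N$ is closed and proper, $T$ is not cyclic.
Hence $T=0$.
\end{proof}

Suppose that each component of $\Sigma$ meets $\Gamma^1$, and let $0\ne\xi\in\F^0_\Gamma$.
Take
$$
D=JD=H^1_\Gamma,\qquad N=\{S\in\B_1:S\xi=0\}.
$$
The proper closed subspace $N$ is invariant under left multiplication, and $W\cap H^0_\Gamma=0$ by Theorem \ref{thmHardy}(b).
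By the lemma, $T\xi\ne0$ for every non-zero $T\in E(X)$.
Thus $T$ is injective.
If instead each component meets $\Gamma^0$, then $T^*\in E(\overline X)$ is injective, so $T$ has dense image.
This proves property (2).

\subsubsection{Sewing}

Let $\hat X\in\cR$ be obtained by sewing $j^0$ to $j^1$.
Order these two circles last, and let $\tau$ be the partial supertrace over the corresponding copy of $\F$.
For $f\in H_\Gamma$, let $\hat f$ be the vector of its remaining components.
Put
$$
D=\{f\in H_\Gamma:f_{j^1}=f_{j^0}\},\qquad\text{so that}\qquad JD=\{g\in H_\Gamma:g_{j^1}=-g_{j^0}\}.
$$
We claim that
\begin{equation}\label{eqIntertwine}
\tau\,\psi(f)=\psi(\hat f)\,\tau,\qquad\tau\,\psi^*(Jf)=\psi^*(J\hat f)\,\tau\qquad(f\in D).
\end{equation}
It suffices to check this on operators $S\grotimes T$ with $T\in\B_1(\F,\F)$, whose span is dense.
By \eqref{eqSupercyclic}, both $\psi(h,h)T$ and $\psi^*(h,-h)T$ have supertrace zero for every $h\in H$.
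So $\tau$ kills the second term in \eqref{eqLeibniz}, and \eqref{eqIntertwine} follows.

Let $T\in E(X)$ and $W=H^2(X)$.
The boundary value of a holomorphic section on $\hat X$ has the form $\hat f$ with $f\in W\cap D$.
Since $Jf\in W^\perp$, equation \eqref{eqIntertwine} shows that $\psi(\hat f)$ and $\psi^*(J\hat f)$ annihilate $\tau(T)$.
These $\hat f$ are dense in $H^2(\hat X)$, and by Theorem \ref{thmHardy}(a) the $J\hat f$ are dense in $H^2(\hat X)^\perp$.
Hence $\tau(T)\in E(\hat X)$.

Both $E(X)$ and $E(\hat X)$ are lines, so it remains to show that $E(X)\cap\ker\tau=0$.
We apply Lemma \ref{lemNonvanishing} to the proper closed subspace $N=\ker\tau$, which has the required invariance by \eqref{eqIntertwine}.
If $f\in W\cap(JD)^\perp$, then $\hat f=0$ and $f_{j^1}=f_{j^0}$.
As $\hat X$ has no closed components, one of $j^0$ and $j^1$ lies on a component of $\Sigma$ which has a boundary circle other than these two.
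By Theorem \ref{thmHardy}(b), one of $f_{j^0}$ and $f_{j^1}$ vanishes, and hence $f=0$.
The lemma therefore applies, and property (4) follows.
This completes the proof of Theorem \ref{thmMain}, given Theorem \ref{thmHardy}. \qed

\begin{Remark}
It follows from (3) and (4) that gluing cobordisms corresponds to composing operators.
Indeed, let $V$ be the Fock space of the glued circles, and let $x:V_1\to V\otimes V_2$ and $y:V_3\otimes V\to V_4$ be trace class.
Then the partial supertrace of $y\grotimes x$ over $V$ is $(y\grotimes1)(1\grotimes x)$.
By continuity it is enough to check this for $x=\xi\grotimes x'$ and $y=y'\grotimes\lambda$, with $\xi\in V$ and $\lambda\in V^*$ homogeneous.
In that case both sides equal $\lambda(\xi)\,y'\grotimes x'$, because $\tr^s(\lambda\grotimes\xi)=\lambda(\xi)$.
\end{Remark}

\section{The double of a spin Riemann surface}\label{secDouble}

\subsection{Invertibility of \texorpdfstring{$\dbar$}{d-bar}}

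We use three standard facts about a holomorphic line bundle $\tilde L$ on a closed Riemann surface $\tilde\Sigma$; see \cite[Ch.~IV--V]{We08} and \cite[Ch.~4--5]{Ta11}.
Let $\mathcal S$ be the Sobolev space of sections with one derivative in $L^2$, and let $\mathcal E$ be the space of $\tilde L$-valued $(0,1)$-forms of class $L^2$.
\begin{itemize}
\item (Serre duality) The operator $\dbar:\mathcal S\to\mathcal E$ is Fredholm. Its kernel is $H^0(\tilde\Sigma,\tilde L)$ and its cokernel is dual to $H^0(\tilde\Sigma,K_{\tilde\Sigma}\otimes\tilde L^{-1})$.
\item (Weyl's lemma) An $L^2$ section which is annihilated by $\dbar$ on an open set, in the sense of distributions, is holomorphic there.
\item (Sobolev restriction) Restriction to a smooth closed curve is a bounded map from $\mathcal S$ to $L^2$.
\end{itemize}

Fix $X\in\cR$ and put $W=H^2(X)$.
Let $X'$ be $\overline X$ with each $\overline\beta_j$ multiplied by $\epsilon_j$ in the fibers.
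These are again spin parametrizations, and $H^2(X')=JW$ by \eqref{eqConjugate}.
Sew every boundary circle of $X$ to the same circle of $X'$.
The result is a spin structure $\tilde L$ on the Schottky double $\tilde\Sigma=\Sigma\cup_\Gamma\overline\Sigma$.
For a section $F$ of $\tilde L$, the boundary values $\beta^*F\in H_\Gamma$ are the same whether computed in $X$ or in $X'$.

\begin{Proposition}\label{propDouble}
On the double, $\dbar:\mathcal S\to\mathcal E$ is invertible.
The operator
$$
B:\mathcal E\to H_\Gamma,\qquad B\alpha=\beta^*(\dbar^{\,-1}\alpha)
$$
is bounded and has dense image.
If $\alpha$ is supported in $\overline\Sigma$ then $B\alpha\in W$, and if $\alpha$ is supported in $\Sigma$ then $B\alpha\in JW$.
\end{Proposition}
\begin{proof}
If $F$ is holomorphic on $\tilde\Sigma$, then $\beta^*F\in W\cap JW$, which is zero by \eqref{eqIsotropic}.
Every component of $\tilde\Sigma$ meets $\Gamma$, so $F=0$.
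Thus $\dbar$ is injective.
Since $K_{\tilde\Sigma}\otimes\tilde L^{-1}\cong\tilde L$, it is also surjective by Serre duality.

The operator $B$ is bounded by Sobolev restriction.
Its image contains all smooth elements of $H_\Gamma$, as these extend to smooth sections of $\tilde L$.

If $\alpha$ vanishes on a neighborhood of $\Sigma$, then $\dbar^{\,-1}\alpha$ is holomorphic there by Weyl's lemma, and so $B\alpha\in W$.
Such forms are dense among those supported in $\overline\Sigma$.
The statement for $JW$ follows by exchanging the two halves.
\end{proof}

\subsection{Proof of Theorem \ref{thmHardy}}

\begin{proof}[Proof of (a)]
By Proposition \ref{propDouble}, for every $\alpha\in\mathcal E$ we have
\begin{equation}\label{eqSplit}
B\alpha=B(1_{\overline\Sigma}\,\alpha)+B(1_\Sigma\,\alpha)\in W+JW,
\end{equation}
where $1_{\overline\Sigma}$ and $1_\Sigma$ are indicator functions.
So $W+JW$ is dense.
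The two summands are closed, and they are orthogonal by \eqref{eqIsotropic}.
Hence $W^\perp=JW$.
\end{proof}

\begin{proof}[Proof of (b)]
We may assume that $\Sigma$ is connected.
Let $f\in W$ with $f_j=0$.
The product $\tilde L\otimes\tilde L\cong K_{\tilde\Sigma}$ identifies the dual of $\mathcal E$ with the space of $L^2$ sections of $\tilde L$.
So there is an $L^2$ section $F$ such that
$$
\int_{\tilde\Sigma}F\alpha=\ip{B\alpha,Jf}\qquad\text{for all }\alpha\in\mathcal E.
$$
If $\alpha$ is supported in $\overline\Sigma$, the right side is zero because $B\alpha\in W$.
Thus $F=0$ on $\overline\Sigma$.

Let $O=\tilde\Sigma\setminus(\Gamma\setminus j)$, a connected open set of full measure.
For a smooth section $G$ with compact support in $O$, we have $\int F\,\dbar G=\ip{\beta^*G,Jf}=0$, since $f_j=0$.
By Weyl's lemma $F$ is holomorphic on $O$, and so it vanishes identically.
Hence $Jf$ is orthogonal to the dense image of $B$, and $f=0$.
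\end{proof}

\begin{proof}[Proof of (c)]
Let $G$ be a smooth section of $L$ over $\Sigma$, extended smoothly to $\tilde\Sigma$.
Taking $\alpha=\dbar G$ in \eqref{eqSplit} gives $(1-q)\beta^*G=B(1_\Sigma\,\dbar G)$, and therefore
\begin{equation}\label{eqEstimate}
\norm{(1-q)\beta^*G}\le\norm B\,\|\dbar G\|_{L^2(\Sigma)}.
\end{equation}

Let $e_{j,n}\in H_\Gamma$ be the function $z^n$ in the $j$th summand.
The range of $p_\Gamma$ has an orthonormal basis consisting of the $e_{j,n}$ with $n\ge0$ for outgoing $j$, and with $n<0$ for incoming $j$.
Choose a cutoff function $\chi$ which is supported in the collar $(z,s)$ of $j$ and equals $1$ near $j$.
Then $G=\chi z^ns$ satisfies $\beta^*G=e_{j,n}$ and $\dbar G=z^ns\,\dbar\chi$.
For the above values of $n$ we have $\abs{z^n}\le\rho^{\abs n}$ on the support of $\dbar\chi$, with $\rho<1$ independent of $n$.
So \eqref{eqEstimate} gives
$$
\norm{(1-q)e_{j,n}}\le C\rho^{\abs n}.
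$$
These norms are summable, and thus $(1-q)p_\Gamma$ is trace class.

Now conjugate by $J$.
By (a) we have $J(1-q)J=q$.
Since $Je_{j,n}=\epsilon_je_{j,-n-\nu_j}$, the projection $Jp_\Gamma J$ differs from $1-p_\Gamma$ by a finite rank operator.
Hence $q(1-p_\Gamma)$ is trace class as well, and so is
\[
q-p_\Gamma=q(1-p_\Gamma)-(1-q)p_\Gamma.\qedhere
\]
\end{proof}

\end{document}
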